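# The odd length on arbitrary descent classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti and Carnevale computed the sign-twisted generating function of the odd length on the unmixed descent classes of $S_n$. We compute it on every descent class, in terms of ordinary inversion generating functions of symmetric groups of half the degree. This proves their shifting conjecture in a stronger form. We also show that the generating function vanishes exactly when it vanishes on one connected component of the class, and we determine all vanishing components with at most five runs. The formula extends to type $B$.

## 1. Introduction

The *odd length* of $\sigma\in S_n$ is
$$L(\sigma)=\#\{i<j:\ \sigma(i)>\sigma(j),\ j-i\text{ odd}\}.$$
For disjoint $I,J\subseteq[n-1]$, let $D(I,J)$ be the set of permutations with an ascent at every $i\in I$ and a descent at every $j\in J$. Put
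$$F(I,J)=\sum_{\sigma\in D(I,J)}(-1)^{\operatorname{inv}\sigma}x^{L(\sigma)}.$$
Let $F_+(I,J)$ be the part of this sum in which $\sigma(i)-i$ is even for all $i$, and $F_-(I,J)$ the part in which it is odd for all $i$. Then $F=F_++F_-$ by [1, Lemma 4.1], and $F_-=0$ when $n$ is odd.

### Previous results

Klopsch and Voll [6] introduced $L$ and conjectured a product formula for the quotients, that is, for $J=\emptyset$. Brenti and Carnevale [2] proved it. The type $B$ analogue, conjectured by Stasinski and Voll [10], was proved in [2] and by Landesman [7]. The work [3, 11] on other Weyl groups concerns whole groups and quotients.

For $J\ne\emptyset$, the best results I know are those of Brenti and Carnevale [1].

* Their main theorem [1, Theorems 5.3 and 5.4] computes $F$ and $F_\pm$ when $I$ and $J$ are *unmixed*, meaning that no element of $I$ is adjacent to an element of $J$.
* They compute $F$ for alternating permutations [1, Proposition 5.2].
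* They give a sufficient condition for $F=0$ [1, Proposition 5.1] and ask for a necessary and sufficient one [1, Problem 6.4].
* They conjecture that $F$ is unchanged when a possibly mixed connected component of $I\cup J$ of odd cardinality is shifted one step, provided it remains a component [1, Conjecture 4.9].

### Notation

Throughout, $q=x^2$ and $(q)_k=(1-q)\cdots(1-q^k)$.

A *word of size $N$* is a string $w=w_1\cdots w_{N-1}$ in the letters $a$ (ascent) and $d$ (descent). The empty word has size $1$. A *run* is a maximal string of equal consecutive letters, and $\delta(w)$ is the number of letters $d$. Let $D(w)\subseteq S_N$ be the class with exactly this pattern of ascents and descents. Write $F(w)$ for its sign-twisted generating function, and put
$$Q(w)=\frac1{(q)_N}\sum_{\tau\in D(w)}q^{\operatorname{inv}\tau}.$$

Given $(I,J)$, cut $[n]$ between $i$ and $i+1$ for every $i\notin I\cup J$. The resulting intervals, including singletons, are the *blocks*. Each block carries a word, with $a$ at the elements of $I$ and $d$ at the elements of $J$. The pair is unmixed exactly when every block word has at most one run.

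We now attach two rational functions $Z(w)$ and $Y(w)$ to each word. Let $w$ have size $N\ge2$ and put $k=\lfloor N/2\rfloor$. For $1\le i<k$ let $\pi_i=w_{2i}w_{2i+1}$. Call $i$ a *peak index* if $\pi_i=ad$, a *valley index* if $\pi_i=da$, and a *turn* in either case.

A *route* for $w$ is a sequence $\varepsilon\in\{0,1\}^k$ with the following properties.

* **(R1)** $\varepsilon_1=0$ if $w_1=a$, and $\varepsilon_1=1$ if $w_1=d$.
* **(R2)** $(\varepsilon_i,\varepsilon_{i+1})=(0,1)$ only at peak indices $i$, and $(\varepsilon_i,\varepsilon_{i+1})=(1,0)$ only at valley indices.
* **(R3)** If $N$ is odd, then $\varepsilon_k=0$ if $w_{N-1}=a$, and $\varepsilon_k=1$ if $w_{N-1}=d$.

A route defines a descent class $D_\varepsilon\subseteq S_k$. There is no condition at $i$ if $\varepsilon_i\ne\varepsilon_{i+1}$. Otherwise $i$ must be

* an ascent if $\pi_i=aa$, or if $i$ is a turn with $\varepsilon_i=1$;
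* a descent if $\pi_i=dd$, or if $i$ is a turn with $\varepsilon_i=0$.

Define
$$\operatorname{sgn}\varepsilon=(-1)^{\varepsilon_k+\#\{i:\,\pi_i=dd\}+\#\{\text{turns }i:\,\varepsilon_i=1\}},$$
$$Z(w)=\frac1{(q)_k}\sum_{\text{routes }\varepsilon}\operatorname{sgn}\varepsilon\;q^{\varepsilon_1+\dots+\varepsilon_k}\sum_{\tau\in D_\varepsilon}q^{\operatorname{inv}\tau}.\tag{1}$$
For the empty word put $Z=1$. Finally, put $Y(w)=0$ if $N$ is odd, and
$$Y(w)=(-1)^{\delta(w_1w_3\cdots w_{N-1})}\,Q(w_2w_4\cdots w_{N-2})\qquad\text{if $N$ is even.}$$

### New results

**Theorem 1.** Let $I,J\subseteq[n-1]$ be any disjoint sets, and let $m=\lfloor n/2\rfloor$. Put $Z=\prod Z(w)$ and $Y=\prod Y(w)$, where the products run over the blocks. If $n$ is odd, then
$$F(I,J)=(q)_m\,Z.$$
If $n$ is even, then
$$F(I,J)=(q)_m\,\frac{Z+x^mY}{1+x^m},$$
and more precisely
$$F_+(I,J)=(q)_{m-1}(Z-q^mY),\qquad F_-(I,J)=x^m(q)_{m-1}(Y-Z).$$

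A word with one run has exactly one route, and this case is the main theorem of [1]. Section 4 gives product formulas for many mixed classes.

**Corollary 2.** The polynomials $F(I,J)$ and $F_\pm(I,J)$ are unchanged when the blocks are permuted, or when any block word is written backwards. In particular, Conjecture 4.9 of [1] holds, and its parity hypothesis is unnecessary.

Call a word $w$ *null* if $F(w)=0$.

**Theorem 3.**

**(a)** $F(I,J)=0$ if and only if some block word is null.

**(b)** A null word has odd size $2k+1\ge3$, and its first and last letters differ.

Up to reversal it remains to consider $w=a\,\pi_1\cdots\pi_{k-1}\,d$. Parts (c)–(e) concern such words.

**(c)** If $w$ has no peak index, it is null. If $w$ has a peak index, and any two consecutive peak indices are separated by an odd number of valley indices, it is not null.

**(d)** For every $r\ge1$, the following words are null although they have peak indices:
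$$a^{2r}da\,d^{2r},\qquad\quad a\,\rho_1\cdots\rho_{r-1}\,ad\,a^{2r-1}d^{2r}\quad(\rho_i\in\{dd,da\}).$$

**(e)** If $w$ has at most five runs, then it is null if and only if it has no peak index or equals $a^{2r}da\,d^{2r}$ for some $r\ge1$.

**(f)** Let $\nu_k$ be the number of null words among all $4^k$ words of size $2k+1$. There is a constant $c>0$ such that, for all large $k$,
$$2\cdot3^{k-1}\le\nu_k\le4^k\exp\!\big(-c\sqrt{k/\log\log k}\,\big).$$

For comparison, the condition of [1, Proposition 5.1] says that a block has odd size at least $3$ and that all its runs have odd length. Compositions of $2k$ into odd parts are counted by Fibonacci numbers, so that condition detects $O(2.62^k)$ words of size $2k+1$. By (f), this is an exponentially small fraction of the null words.

Theorem 3 reduces Problem 6.4 of [1] to a single block, and solves it whenever each block has at most five runs. I do not obtain a list of all null words. The second family in (d) shows that the description in (e) fails for six runs.

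Theorem 8 in Section 6 gives the formula for all descent classes of the hyperoctahedral group.

## 2. Factorization over blocks

Let $\kappa=(\kappa_0=1,\kappa_1,\kappa_2,\dots)$ be a sequence in a field. For a word $w$ of size $N$ put
$$\langle w\rangle_\kappa=\sum_{T=\{t_1<\dots<t_s\}\subseteq\{i:\,w_i=d\}}(-1)^s\,\kappa_{t_1}\kappa_{t_2-t_1}\cdots\kappa_{N-t_s},\qquad R_\kappa(w)=(-1)^{\delta(w)}\langle w\rangle_\kappa.\tag{2}$$
The term for $T=\emptyset$ is $\kappa_N$. This is the classical inclusion–exclusion sum for descent classes [8, §2.2], or equivalently a specialized ribbon Schur function.

Reflecting $T$ shows that (2) is unchanged when $w$ is written backwards. Separating the sets $T$ that contain a given position gives
$$\langle u\,a\,v\rangle_\kappa-\langle u\,d\,v\rangle_\kappa=\langle u\rangle_\kappa\langle v\rangle_\kappa.\tag{3}$$

If $f(I,J)$ is the sum of any weight over $D(I,J)$, then
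$$f(I,J)=\sum_{K\subseteq J}(-1)^{|K|}f(I\cup K,\emptyset).\tag{4}$$
Write $\kappa(I)=\prod_i\kappa_{n_i}$, where the $n_i$ are the block sizes of $(I,\emptyset)$. The set $T=J\setminus K$ can be chosen independently in each block of $(I,J)$, so
$$\sum_{K\subseteq J}(-1)^{|K|}\kappa(I\cup K)=\prod_{\text{blocks}}R_\kappa(w).\tag{5}$$

We use three sequences:
$$g_i=\frac1{(q)_i},\qquad h_i=g_{\lfloor i/2\rfloor},\qquad y_i=\begin{cases}g_{i/2}&i\text{ even},\\0&i\text{ odd}.\end{cases}$$

The inversion generating function of $D(I,\emptyset)$ is the $q$-multinomial coefficient $(q)_n\,g(I)$. Hence (4) and (5) give
$$R_g(w)=Q(w),\qquad\frac1{(q)_n}\sum_{\tau\in D(I,J)}q^{\operatorname{inv}\tau}=\prod_{\text{blocks}}Q(w).\tag{6}$$
A term of $R_y(w)$ is nonzero only if $N$ and all elements of $T$ are even. Halving them gives
$$R_y(w)=Y(w).\tag{7}$$

We need the following theorem on quotients.

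**Quotient formula** ([2, Theorem 4.1]; also [1, Theorem 2.4]). Let the $n_i$ be the block sizes of $(I,\emptyset)$, and let $b=\sum_i\lfloor n_i/2\rfloor$. Then
$$F_+(I,\emptyset)=(q)_b\,h(I)\prod_{j=b+1}^{\lfloor(n-1)/2\rfloor}(1-q^j).$$
For $n=2m$, one has $F_-(I,\emptyset)=0$ if $b=m$, and $F_-(I,\emptyset)=-x^mF_+(I,\emptyset)$ otherwise.

For $n=2m+1$, this says that
$$F(I,\emptyset)=(q)_m\,h(I).\tag{8}$$
For $n=2m$, we have $y(I)=h(I)$ if $b=m$, and $y(I)=0$ otherwise. So in both cases
$$F_+(I,\emptyset)=(q)_{m-1}\big(h(I)-q^my(I)\big),\qquad F_-(I,\emptyset)=x^m(q)_{m-1}\big(y(I)-h(I)\big).\tag{9}$$

The coefficients of $h(I)$ and $y(I)$ in (8) and (9) do not depend on $I$. Applying (4), (5) and (7) therefore gives the formulas of Theorem 1, with $R_h(w)$ in place of $Z(w)$. Section 3 shows that these two functions are equal.

**Proof of Corollary 2.** The products $\prod R_h(w)$ and $\prod R_y(w)$ are unchanged by permuting or reversing block words. The shift in Conjecture 4.9 exchanges a block with the singleton block that follows it. ∎

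## 3. The route formula

We evaluate $R_h(w)$ by writing it as the solution of a triangular system. That system splits into two systems of half the size, which interact only at the turns.

For a power series $X$, write $X_i$ for its $i$th coefficient. For a word $u$, write $u(j,i)=u_{j+1}\cdots u_{i-1}$, which is a word of size $i-j$.

**Lemma 4.** Let $K(z)=\sum_i\kappa_iz^i$ with $\kappa_0=1$, and let $u$ be a word of size $k$. Suppose that a series $X$ satisfies $X_0=c_0$ and, for $1\le i<k$,
$$X_i=c_i\ \text{ if }u_i=a,\qquad(KX)_i=c_i\ \text{ if }u_i=d.$$
Then for $1\le i\le k$,
$$(KX)_i-X_i=\sum_{j=0}^{i-1}c_j\,\langle u(j,i)\rangle_\kappa.$$

*Proof.* Put $\xi_i=(KX)_i-X_i=\sum_{j<i}X_j\kappa_{i-j}$. For $1\le j<k$, we have $X_j=c_j$ if $u_j=a$, and $X_j=c_j-\xi_j$ if $u_j=d$. Therefore
$$\xi_i=\sum_{j<i}c_j\kappa_{i-j}-\sum_{0<t<i,\ u_t=d}\xi_t\,\kappa_{i-t}.$$
Sorting (2) by the largest element of $T$ gives
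$$\langle u(j,i)\rangle_\kappa=\kappa_{i-j}-\sum_{j<t<i,\ u_t=d}\langle u(j,t)\rangle_\kappa\,\kappa_{i-t}.$$
The claim follows by induction on $i$. ∎

**Proposition 5.** $R_h(w)=Z(w)$ for every word $w$.

*Proof.* For size $1$, both sides equal $1$. Let $w$ have size $N\ge2$, put $k=\lfloor N/2\rfloor$, and define
$$G(z)=\sum_i g_iz^i,\qquad\widetilde G(z)=(1-z)G(z),\qquad H(t)=\sum_i h_it^i=(1+t)G(t^2).$$
Since $g_i-g_{i-1}=q^ig_i$, we have $\widetilde G_i=q^ig_i$.

*Step 1: a triangular system.* Set $w_i=a$ for $i\ge N$. There is a unique series $P(t)$ with $P_0=1$ such that, for all $i\ge1$,
$$P_i=0\ \text{ if }w_i=a,\qquad(HP)_i=0\ \text{ if }w_i=d.\tag{10}$$
Lemma 4, together with $P_N=0$, gives $(HP)_N=\langle w\rangle_h$.

*Step 2: splitting the system.* Define series $A(z)$ and $C(z)$ by
$$P(t)=A(t^2)-(1-t)C(t^2).$$
Then $H(t)P(t)=(1+t)\,(GA)(t^2)-(\widetilde GC)(t^2)$. Thus
$$P_{2i}=A_i-C_i,\qquad P_{2i+1}=C_i,$$
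$$(HP)_{2i}=(GA)_i-(\widetilde GC)_i,\qquad(HP)_{2i+1}=(GA)_i.$$
The condition $P_0=1$ and the case $i=1$ of (10) give $(A_0,C_0)=(1,0)$ if $w_1=a$, and $(A_0,C_0)=(0,-1)$ if $w_1=d$.

Put $\alpha_i=(GA)_i-A_i$ and $\gamma_i=(\widetilde GC)_i-C_i$. For $i\ge1$, the conditions (10) at $2i$ and $2i+1$ become:

| $w_{2i}w_{2i+1}$ | condition on $A$ | condition on $C$ |
|---|---|---|
| $aa$ | $A_i=0$ | $C_i=0$ |
| $dd$ | $(GA)_i=0$ | $(\widetilde GC)_i=0$ |
| $ad$ | $(GA)_i=0$ | $C_i=-\alpha_i$ |
| $da$ | $(GA)_i=\gamma_i$ | $C_i=0$ |

Define two words $u,v$ of size $k$ by
$$u_i=\begin{cases}a&\pi_i=aa,\\d&\text{otherwise},\end{cases}\qquad v_i=\begin{cases}d&\pi_i=dd,\\a&\text{otherwise}.\end{cases}\tag{11}$$
Apply Lemma 4 to $(G,A,u)$ and to $(\widetilde G,C,v)$. For $1\le i\le k$ we obtain
$$\begin{aligned}\alpha_i&=A_0\langle u(0,i)\rangle_g+\sum_{j<i,\ \pi_j=da}\gamma_j\,\langle u(j,i)\rangle_g,\\ \gamma_i&=C_0\,q^i\langle v(0,i)\rangle_g-\sum_{j<i,\ \pi_j=ad}\alpha_j\,q^{i-j}\langle v(j,i)\rangle_g.\end{aligned}\tag{12}$$
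Since $w_{2k+1}=a$, the table at $i=k$ gives
$$\langle w\rangle_h=\begin{cases}\alpha_k-\gamma_k&N=2k,\\ \alpha_k&N=2k+1,\ w_{2k}=a,\\ \gamma_k&N=2k+1,\ w_{2k}=d.\end{cases}\tag{13}$$

*Step 3: iteration.* Substitute (12) into itself repeatedly. This expresses $\alpha_k$ as a sum over the sequences $\varepsilon$ that satisfy (R1) and (R2) and have $\varepsilon_k=0$. It expresses $\gamma_k$ as the same sum with $\varepsilon_k=1$. The term of $\varepsilon$ is the product of the following factors:

* $\langle u(j,i)\rangle_g$ for each maximal stretch $\varepsilon_{j+1}=\dots=\varepsilon_i=0$;
* $q^{i-j}\langle v(j,i)\rangle_g$ for each maximal stretch $\varepsilon_{j+1}=\dots=\varepsilon_i=1$;
* $-1$ for each step from $0$ to $1$, and a further $-1$ if $\varepsilon_1=1$.

By (13), the sequences that contribute to $\langle w\rangle_h$ are exactly the routes. The words $u(j,i)$ and $v(j,i)$ in the list are the block words of $D_\varepsilon$. By (6), each term therefore agrees up to sign with the corresponding term of (1).

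*Step 4: signs.* Each index with $\pi_i=dd$ contributes $-1$. A turn with $\varepsilon_i=0$ also contributes $-1$, either as a letter $d$ of $u$ or as a step from $0$ to $1$. A turn with $\varepsilon_i=1$ contributes $+1$. So the sign of the term in $\langle w\rangle_h$ has exponent
$$\varepsilon_1+\#\{i:\pi_i=dd\}+\#\{\text{turns }i:\varepsilon_i=0\}+[N\text{ even}]\,\varepsilon_k,$$
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. By (R1) and (R3),
$$\delta(w)\equiv\varepsilon_1+\#\{\text{turns}\}+[N\text{ odd}]\,\varepsilon_k\pmod2.$$
Adding these two expressions gives the exponent of $\operatorname{sgn}\varepsilon$ modulo $2$. ∎

This completes the proof of Theorem 1.

*Remark.* Euler's identity gives $H(t)=(1+t)/\prod_{j\ge0}(1-q^jt^2)$. So $Z(w)$ is a ribbon Schur function evaluated at $1,x,-x,x^2,-x^2,\dots$. Evaluations of Schur functions twisted by roots of unity go back to Littlewood; see [4].

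## 4. Product formulas and an example

An element of $D(a^sd^t)$ has its maximum in position $s+1$ and is determined by the set of values that follow the maximum. Counting inversions, and using invariance under reversal, gives the classical formula
$$Q(a^sd^t)=Q(d^ta^s)=\frac{q^{\binom{t+1}2}}{(1-q^{s+t+1})\,(q)_s(q)_t}.\tag{14}$$

Put $E_{s,t}=(-1)^tq^{\binom{t+1}2}/\big((q)_s(q)_t\big)$. Each nonempty word in the following table has at most one route, so its values follow directly from (1) and (14). In the second and third rows, $k=s+t+1$.

| $w$ | route | $Z(w)$ | $Y(w)$ |
|---|---|---|---|
| $a^{2s}d^{2t}$ | $0^s1^t$ | $E_{s,t}$ | $0$ |
| $a^{2s+1}d^{2t}$ | $0^k$ | $E_{s,t}/(1-q^k)$ | $Z(w)$ |
| $d^{2t+1}a^{2s}$ | $1^k$ | $-q^kE_{s,t}/(1-q^k)$ | $q^{-k}Z(w)$ |
| $a^{2s+1}d^{2t+1}$ | none | $0$ | $0$ |
| $a(da)^{k-1}$ | $0^k$ | $q^{\binom k2}/(q)_k$ | $Z(w)$ |
| $d(ad)^{k-1}$ | $1^k$ | $(-q)^k/(q)_k$ | $q^{-k}Z(w)$ |
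| $(ad)^k$ | none | $0$ | $0$ |

In every row, $Y(w)$ is zero or a power of $q$ times $Z(w)$. Hence Theorem 1 is a closed product formula whenever each block word is alternating or has at most two runs. Blocks with at most one run give [1, Theorems 5.3 and 5.4]. A single alternating block gives [1, Proposition 5.2].

**Example.** Let $n=8$, $I=\{1,2,4\}$ and $J=\{3,5,6,7\}$. There is one block, with word $w=aadaddd$. Its routes are $0000$, $0111$ and $0011$, so
$$Z(w)=-Q(ddd)-q^3Q(\emptyset)Q(ad)+q^2Q(d)^2=-\frac{q^5+q^6+q^7}{(q)_4}.$$
Also $Y(w)=-Q(aad)=-(q+q^2+q^3)/(q)_4$. Theorem 1 gives $F=-x^6(1+x^2+x^4)$, which is the value reported in [1, §5].

## 5. Vanishing

**Lemma 6.** Let $w$ have size $N$, and put $k=\lfloor N/2\rfloor$.

1. $(q)_kZ(w)$ lies in $\mathbb Z[q]$ and has degree at most $\binom{k+1}2$. In particular, $Z(w)$ has no pole at a root of unity of order greater than $k$.
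2. Suppose $N$ is even, or $N\ge3$ is odd and $w_1=w_{N-1}$. Then $Z(w)$ has a pole at every primitive $k$th root of unity. In particular, $Z(w)\neq0$.

*Proof.* Each term of $R_h(w)$ has the form $\pm1/\prod_i(q)_{b_i}$ with $\sum_i b_i\le k$. This proves the first part.

Under the hypothesis of the second part, there is exactly one constant route. Its term in (1) is $\pm q^eQ(u)$ for some integer $e$ and some word $u$ of size $k$. This term has a pole at each primitive $k$th root of unity, because exactly one summand of $R_g(u)$ has a pole there, namely the one with $T=\emptyset$. By (6), the other routes involve only factors $Q(u')$ with $u'$ of size less than $k$, and these have no pole there. ∎

**Lemma 7.** Suppose $w=a\,\pi_1\cdots\pi_{k-1}\,d$ has exactly two peak indices $j$ and $j+r$, with no valley index between them. With $u,v$ as in (11), put $U=u(0,j)$, $V=u(j,j+r)$ and $W=v(j+r,k)$. Then $w$ is null if and only if
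$$q^r\,Q(U)\,Q(VaW)=Q(UdV)\,Q(W).\tag{15}$$

*Proof.* By Theorem 1, $F(w)=(q)_kZ(w)$. Put $l=k-j-r$. The only routes are $0^j1^{r+l}$ and $0^{j+r}1^l$, and they have opposite signs. Apart from those signs, their terms are $q^l$ times the two sides of (15). ∎

### Proof of Theorem 3

**(a)** First let $w$ have even size $2k$. Since $D(w_2w_4\cdots w_{2k-2})$ is nonempty, $Y(w)$ has a pole of order exactly $k$ at $q=1$. The difference $Z(w)-Y(w)=R_h(w)-R_y(w)$ consists of terms with an odd part, and each of these has a pole of order less than $k$ there. Hence $Z(w)\ne0$ and $Z(w)/Y(w)\to1$ as $x\to1$.

If all blocks have even size, it follows that $(Z+x^mY)/Y\to2$, so $F(I,J)\ne0$. In particular, no word of even size is null.

If some block has odd size, then $Y=0$, and $F(I,J)$ is a nonzero multiple of $\prod Z(w)$. The factors of even size are nonzero. A factor of odd size $2k+1$ equals $F(w)/(q)_k$. This proves (a).

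**(b)** Words of even size and the empty word are not null. The remaining assertion is Lemma 6(2).

**(c)** A route must start with $0$ and end with $1$. If there is no peak index, there is no route, so $w$ is null.

For the second assertion we evaluate $F(w)$ at $x=1$, using the standard involution from the theory of sign-imbalance [9]. Given $\sigma\in D(w)$, take the least $i\le k$ such that the values $2i-1$ and $2i$ are not in adjacent positions, and exchange them. This is a sign-reversing involution on the elements of $D(w)$ for which such an $i$ exists.

In a remaining permutation, every pair $\{2i-1,2i\}$ occupies adjacent positions. The value $2k+1$ therefore occupies an odd position $2p+1$. Since $w$ begins with $a$ and ends with $d$, the index $p$ is a peak index. Every peak index occurs, because the admissible relative orders of the $k$ pairs form a nonempty descent class of $S_k$.

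The number of inversions that are not inside a pair is even. So the sign of such a permutation is $(-1)^{e(p)}$, where
$$e(p)=\delta(w_1w_3\cdots w_{2p-1})+\delta(w_{2p+2}w_{2p+4}\cdots w_{2k}).$$
For consecutive peak indices $p<p'$,
$$e(p')-e(p)\equiv\delta(w_{2p+1}w_{2p+2}\cdots w_{2p'})\equiv1+\#\{\text{valley indices between $p$ and $p'$}\}\pmod2.$$
Under the hypothesis, all remaining permutations have the same sign. Hence $F(w)\ne0$.

**(d)** For the second family, the peak indices are $r$ and $2r$. In Lemma 7 we have $U=W=d^{r-1}$ and $V=a^{r-1}$. Equation (15) reduces to
$$q^rQ(a^rd^{r-1})=Q(d^ra^{r-1}),$$
which holds by (14).

For the first family, consider more generally $w=a^{2j}da\,d^{2l}$ with $j,l\ge1$. Here $U=a^{j-1}$, $V$ is empty, and $W=d^{l-1}$. Divide (15) by $Q(U)Q(W)$ and apply (14). The equation becomes
$$\frac{1-q^l}{1-q^{l+1}}=\frac{1-q^j}{1-q^{j+1}}.$$
So this word is null exactly when $j=l$.

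**(e)** Since $w$ begins with $a$ and ends with $d$, it has two or four runs. It therefore has at most two peak indices and at most one valley index. By (c), the only case left is that of two peak indices with no valley index between them. Then Lemma 7 applies with
$$U=a^{j-1},\qquad V=d^sa^t,\qquad W=d^{l-1},\qquad r=s+t+1.$$

For a word $u$ of size $N$, the least inversion number in $D(u)$ is $\sum\binom{e+1}2$, summed over the lengths $e$ of the $d$-runs. This number is the order of $Q(u)$ at $q=0$. By complementing values, the degree of the rational function $Q(u)$ is $-N-\sum\binom{e+1}2$, now summed over the $a$-runs.

Equation (15) reads
$$q^rQ(a^{j-1})\,Q(d^sa^{t+1}d^{l-1})=Q(a^{j-1}d^{s+1}a^t)\,Q(d^{l-1}).$$
Comparing orders at $0$ gives $r=s+1$. Comparing degrees gives $r=t+1$. So a null word has $s=t=0$, that is, $w=a^{2j}da\,d^{2l}$. The proof of (d) shows that this word is null exactly when $j=l$.

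**(f)** There are $3^{k-1}$ words $a\,\pi_1\cdots\pi_{k-1}\,d$ with no peak index. Together with their reversals, they give the lower bound.

For the upper bound, let $\varphi$ be Euler's function. Choose $M$ such that
$$4M+1<2k,\qquad\binom{M+1}2<\varphi(k-j)\quad(1\le j\le M).$$
Since $\varphi(t)\gg t/\log\log t$ [5, Theorem 328], we can take $M\gg\sqrt{k/\log\log k}$ for large $k$.

Let $\zeta_j$ be a primitive $(k-j)$th root of unity. Say that $w=a\,\pi_1\cdots\pi_{k-1}\,d$ *passes test $j$* if $\langle w\rangle_h$ has no pole at $q=\zeta_j$. A null word passes tests $1,\dots,M$. We make two observations.

*Test $j$ does not depend on $\pi_{j+1},\dots,\pi_M$.* Suppose we change a letter $w_i$ with $2j+2\le i\le2M+1$. By (3), $\langle w\rangle_h$ changes by $\pm\langle u\rangle_h\langle v\rangle_h$, where $u$ and $v$ have sizes $i$ and $2k+1-i$. Both sizes are less than $2(k-j)$. By Lemma 6(1), the change has no pole at $\zeta_j$.

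*With all other letters fixed, the choices $\pi_j=aa$ and $\pi_j=ad$ cannot both pass test $j$.* By (3), the two values differ by $\langle u\rangle_h\langle v\rangle_h$, where $u=a\,\pi_1\cdots\pi_{j-1}\,a$ and $v$ has size $2(k-j)$. By Lemma 6(2), $\langle v\rangle_h$ has a pole at $\zeta_j$. By both parts of Lemma 6, $(q)_j\langle u\rangle_h$ is a nonzero integer polynomial of degree less than $\varphi(k-j)$, so it does not vanish at $\zeta_j$. Since $j<k-j$, the function $\langle u\rangle_h$ is finite and nonzero at $\zeta_j$. Thus the difference has a pole there.

Now fix $\pi_{M+1},\dots,\pi_{k-1}$ and choose $\pi_1,\dots,\pi_M$ in order. At step $j$, at most three of the four choices pass test $j$. Including reversals, we get
$$\nu_k\le2\cdot3^M4^{k-1-M},$$
which proves the upper bound. ∎

## 6. Type $B$

Let $B_n$ be the group of permutations $\sigma$ of $[-n,n]$ with $\sigma(-i)=-\sigma(i)$, and let $\ell$ be its Coxeter length. The odd length is
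$$L_B(\sigma)=\tfrac12\,\#\{-n\le i<j\le n:\ \sigma(i)>\sigma(j),\ j-i\text{ odd}\}.$$
An index $i\in[0,n-1]$ is a descent if $\sigma(i)>\sigma(i+1)$. For disjoint $I,J\subseteq[0,n-1]$, let $F^B(I,J)$ be the sum of $(-1)^{\ell(\sigma)}x^{L_B(\sigma)}$ over the elements with ascents on $I$ and descents on $J$.

Cut $[0,n]$ into blocks as before. Let $[0,s]$ be the block containing $0$, with word $w_0\cdots w_{s-1}$, and call the other blocks *ordinary*. Write $(x)_t=(1-x)\cdots(1-x^t)$, and put
$$Z^B=\frac{(-1)^{\delta(w_0\cdots w_{s-1})}}{(x)_s}+\sum_{0\le t<s,\ w_t=d}\frac{(-1)^{\delta(w_0\cdots w_{t-1})}}{(x)_t}\,Z(w_{t+1}\cdots w_{s-1}).$$

**Theorem 8.** For all disjoint $I,J\subseteq[0,n-1]$,
$$F^B(I,J)=(x)_n\,Z^B\prod_{\text{ordinary blocks}}Z(w).$$
In particular, $F^B(I,J)$ is unchanged when ordinary blocks are permuted or reversed. It vanishes if and only if some ordinary block word is null. Hence it never vanishes when $I\cup J=[0,n-1]$.

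*Proof.* The type $B$ quotient formula ([2, §5], [7]) states that
$$F^B(I,\emptyset)=\frac{(x)_n}{(x)_s}\prod_i\frac1{(q)_{\lfloor n_i/2\rfloor}},$$
where $[0,s]$ is the initial block of $(I,\emptyset)$ and the $n_i$ are the sizes of its ordinary blocks.

Apply (4). As in (5), the sum factors over the blocks of $(I,J)$, and each ordinary block contributes $R_h(w)=Z(w)$. In the initial block, sort the terms by the least element $t$ of $(J\setminus K)\cap[0,s-1]$, if there is one. The result is $Z^B$.

It remains to show that $Z^B\ne0$. This is clear for $s=0$. For $s\ge1$, let $\zeta$ be a primitive $s$th root of unity, put $e=\delta(w_0\cdots w_{s-1})$, and consider
$$\lim_{x\to\zeta}(1-x^s)Z^B.$$
The first term of $Z^B$ contributes $(-1)^e/s$, because $\prod_{i=1}^{s-1}(1-\zeta^i)=s$.

The denominators in the term indexed by $t$ involve only $(x)_t$ and factors $1-x^{2i}$ with $2i\le s-t$. So this term contributes zero unless $t=0$, $w_0=d$ and $s$ is even. In that case the only singular summand of $R_h(w_1\cdots w_{s-1})$ is $(-1)^{e-1}/(q)_{s/2}$, and it contributes $2(-1)^{e-1}/s$.

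The limit is therefore $\pm1/s$ in every case, so $Z^B\ne0$. ∎

## References

1. F. Brenti and A. Carnevale, *Odd length: odd diagrams and descent classes*, Discrete Math. 344 (2021), 112308; arXiv:1707.00987.
2. F. Brenti and A. Carnevale, *Proof of a conjecture of Klopsch–Voll on Weyl groups of type A*, Trans. Amer. Math. Soc. 369 (2017), 7531–7547.
3. F. Brenti and A. Carnevale, *Odd length in Weyl groups*, Algebraic Combinatorics 2 (2019), 1125–1147.
4. A. Ayyer and N. Kumari, *Further results for classical and universal characters twisted by roots of unity*, arXiv:2501.00275.
5. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.
6. B. Klopsch and C. Voll, *Igusa-type functions associated to finite formed spaces and their functional equations*, Trans. Amer. Math. Soc. 361 (2009), 4405–4436.
7. A. Landesman, *Proof of Stasinski and Voll's hyperoctahedral group conjecture*, Australas. J. Combin. 71 (2018).
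8. R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
9. R. P. Stanley, *Some remarks on sign-balanced and maj-balanced posets*, Adv. Appl. Math. 34 (2005), 880–902.
10. A. Stasinski and C. Voll, *Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type B*, Amer. J. Math. 136 (2014), 501–550.
11. J. R. Stembridge, *Sign-twisted Poincaré series and odd inversions in Weyl groups*, Algebraic Combinatorics 2 (2019), 621–644.
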